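# Cutoff-independent bounds on charmed-strange molecular dibaryons and baryonia

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the molecules formed by a charmed baryon $\Lambda_c$ or $\Sigma_c^{(*)}$ and a hyperon or antihyperon. Existing predictions depend on a cutoff and on the shape of the potential. We remove both dependences for all static central, spin-spin and tensor forces that are additive in the light quarks, taking the three LHCb pentaquarks as $\bar D^{(*)}\Sigma_c$ molecules. Under stated sign and size conditions, all ten isoscalar $\Sigma_c^{(*)}\Sigma^{(*)}$ channels are bound for one assignment of the pentaquark spins. For the other assignment eight are bound, and the remaining two are bound if the tensor force is moderate. With coupled channels, a spin-cloning map gives dibaryons with at least $4/3$, $5/3$ and $25/18$ times a pentaquark binding energy. The ten baryon-baryon channels containing $\Lambda_c$ or $\Lambda$ have no single-channel bound state if $\Lambda_cN$ has none. Their ten baryon-antibaryon partners are all bound by at least 17.6 MeV, and so are at least eight other charmed-antistrange channels.

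## I. INTRODUCTION

Many exotic hadrons lie just below a two-hadron threshold and are candidates for hadronic molecules. Among the clearest are $P_c(4312)$, $P_c(4440)$ and $P_c(4457)$ [1], which are usually interpreted as $\bar D\Sigma_c$ and $\bar D^*\Sigma_c$ states [2]. It is natural to ask which other molecules must exist if this interpretation is right.

Kong, Zhu and He [3] surveyed the 80 $S$-wave channels made of $\Lambda_c$ or $\Sigma_c^{(*)}$ and of $\Lambda$, $\Sigma^{(*)}$ or their antiparticles. They used a one-boson-exchange kernel and varied a cutoff parameter $\alpha$ from 0 to 5. For some $\alpha$ they found binding in 39 of the 40 baryon-baryon channels and in 17 of the 40 baryon-antibaryon channels. Since $\alpha$ is unknown, the survey does not determine which of these states exist.

The closest later work is that of Wang, Chen, Meng and Zhu [4], based on the quark-level approach of Ref. [5]. They fitted $S$-wave contact interactions to known molecular candidates, including the $P_c$ states, at a cutoff of 0.4 GeV. For $\Sigma_c^{(*)}\Sigma^{(*)}$ they obtained isoscalar bound states, isovector virtual states and no isotensor states. They also treated $\Sigma_c^{(*)}\bar\Sigma^{(*)}$, but left out the systems containing $\Lambda_c$ or $\Lambda$ as too weakly interacting. Related calculations use a quark model [6], $P$-wave boson exchange [7], and vector-meson exchange between two heavy hadrons [8]. Each of them adopts a particular potential.

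In this work we keep the additivity assumption of Refs. [4, 5], but leave all radial functions arbitrary and include the tensor force. The unknown pentaquark wave functions serve as trial functions for the dibaryons. Variational comparisons between hadrons are a standard tool [9], and the spin map used for coupled channels is the optimal cloner of quantum information theory [10]. Isoscalar dibaryons were already predicted in Refs. [3, 4]. What we add are bounds that hold for every potential in the class, together with a reversal of the pattern of Ref. [3] in the channels containing $\Lambda_c$ or $\Lambda$.

Section II gives the potentials and the assumptions. Sections III and IV treat the charmed-strange and charmed-antistrange systems, and Section V is a summary. All numbers follow by arithmetic from hadron masses.

## II. THEORETICAL FRAME

### A. Light-quark interaction

We take the $c$ and $s$ quarks as spectators. A light quark $i$ in the charmed baryon interacts with a light quark $k$ in the other hadron through

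$$
v_{ik}=a+b\,\boldsymbol\tau_i\!\cdot\!\boldsymbol\tau_k
+(a_S+b_S\,\boldsymbol\tau_i\!\cdot\!\boldsymbol\tau_k)\,\boldsymbol\sigma_i\!\cdot\!\boldsymbol\sigma_k
+(a_T+b_T\,\boldsymbol\tau_i\!\cdot\!\boldsymbol\tau_k)\,S_{ik},\tag{1}
$$

where $S_{ik}=3(\boldsymbol\sigma_i\cdot\hat{\mathbf r})(\boldsymbol\sigma_k\cdot\hat{\mathbf r})-\boldsymbol\sigma_i\cdot\boldsymbol\sigma_k$.

The six coefficients are arbitrary bounded real functions of the hadron separation $r$ that vanish at infinity. They are the same in all systems. Equation (1) covers the central, spin-spin and tensor parts of static $\sigma,\omega,\rho,\pi,\eta$ exchange with any form factors. The proofs are unchanged if the potential is multiplied on both sides by a common regulator $f(\mathbf p^2)$.

We use nonrelativistic kinematics and neglect hadron widths and annihilation. The isospin-averaged masses, in MeV, are

| $\bar D$ | $\bar D^*$ | $\Lambda_c$ | $\Sigma_c$ | $\Sigma_c^*$ | $N$ | $\Lambda$ | $\Sigma$ | $\Sigma^*$ |
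|---|---|---|---|---|---|---|---|---|
| 1867.2 | 2008.6 | 2286.5 | 2453.5 | 2518.1 | 938.9 | 1115.7 | 1193.2 | 1384.6 |

The reduced masses of $\bar D\Sigma_c$ and $\bar D^*\Sigma_c$ are $\mu_0=1060.3$ MeV and $\mu_1=1104.4$ MeV. Those of $\Sigma_c\Sigma$, $\Sigma_c^*\Sigma$, $\Sigma_c\Sigma^*$ and $\Sigma_c^*\Sigma^*$ are $\mu=802.8$, $809.6$, $885.1$ and $893.4$ MeV.

### B. Potentials between the hadrons

The light diquark in $\Sigma_c^{(*)}$ and $\Sigma^{(*)}$ has isospin $T=1$ and spin $j=1$. For each of its quarks, $\boldsymbol\tau\to\mathbf T$ and $\boldsymbol\sigma\to\mathbf j$. The single light quark in $\bar D^{(*)}$ has $\boldsymbol\sigma=2\mathbf j$. With the label 1 for the charmed baryon and 2 for its partner, define

$$
\Omega=\mathbf j_1\cdot\mathbf j_2,\qquad
\Theta=3(\mathbf j_1\cdot\hat{\mathbf r})(\mathbf j_2\cdot\hat{\mathbf r})-\Omega .
$$

The isospin factor $\boldsymbol\tau_i\cdot\boldsymbol\tau_k$ equals $-2$ both for $\bar D^{(*)}\Sigma_c^{(*)}$ with $I=1/2$ and for $\Sigma_c^{(*)}\Sigma^{(*)}$ with $I=0$. Summing Eq. (1) over quark pairs gives the pentaquark and isoscalar dibaryon potentials

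$$
V_P=V_C+V_S\Omega+V_T\Theta,\qquad V_Y=2V_C+V_S\Omega+V_T\Theta ,\tag{2}
$$

with $V_C=2(a-2b)$ and $V_{S,T}=4(a_{S,T}-2b_{S,T})$.

Within one channel, $\mathbf j$ is proportional to the hadron spin. The factor is $0$ for $\bar D$, $1/2$ for $\bar D^*$, $4/3$ for $\Sigma_c$ and $\Sigma$, and $2/3$ for $\Sigma_c^*$ and $\Sigma^*$. In particular, the $S$ waves of $\bar D^*\Sigma_c$ with $J=1/2$ and $3/2$ have $\Omega_{1/2}=-2/3$ and $\Omega_{3/2}=1/3$.

The diquark in $\Lambda_c$ and $\Lambda$ has no spin or isospin. The ten $S$-wave channels of $\Lambda_c\Lambda$, $\Lambda_c\Sigma^{(*)}$ and $\Sigma_c^{(*)}\Lambda$, which we call $\Lambda$-type, therefore have the potential $4a$. The $\Lambda_cN$ potential is $6a$.

### C. Input and method

We use the following assumptions and indicate where each is needed.

**(i)** $P_c(4312)$ is the $S$-wave ground state of the $\bar D\Sigma_c$ channel, with binding energy $E_0=8.8$ MeV. The other two pentaquarks are the lowest $1/2^-$ and $3/2^-$ states of the $\bar D^*\Sigma_c$ channel, including $S$-$D$ mixing. As in Ref. [2], we consider both spin assignments:

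$$
\text{A: }(E_{1/2},E_{3/2})=(21.8,\,4.8)\text{ MeV},\qquad
\text{B: }(E_{1/2},E_{3/2})=(4.8,\,21.8)\text{ MeV}.
$$

**(ii)** The potential that binds $P_c(4312)$ is attractive, $V_C\le0$. We only need $\langle V_C\rangle\le0$ in each component of the pentaquark wave functions.

**(iii)** The $\Lambda_cN$ channel has no bound state. This is the result of lattice QCD and its chiral extrapolation [11].

**(iv)** The central terms come from $\sigma$, $\omega$ and $\rho$ exchange: $a=a_\sigma+a_\omega$, and $b$ is the $\rho$ term. In the $P_c(4312)$ state, $\langle a_\omega\rangle\ge\langle b\rangle\ge0$. Vector-nonet symmetry gives $a_\omega=b$.

These assumptions are compatible. Take a square well $V_C$ with binding energy $E_0$, and set $a_\sigma=0$, $a_\omega=b=-V_C/2$ and $V_T=0$. As the well is narrowed at fixed $E_0$, its binding energy at reduced mass $\mu_1$ runs continuously from $E_0$ to infinity. It can therefore be tuned to $(E_{1/2}+2E_{3/2})/3$. A $V_S$ that is constant on a large ball then reproduces the splitting to any accuracy.

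Energies are measured from the threshold, where the continuum begins. A normalized trial state with energy $-E<0$ thus proves the existence of a bound state with binding energy $E_b\ge E$.

## III. MOLECULES OF A CHARMED BARYON AND A HYPERON

### A. Isoscalar states in a single channel

The results for the ten isoscalar $\Sigma_c^{(*)}\Sigma^{(*)}$ channels are listed in Table I and derived below.

**Table I.** Lower bounds on $E_b$ in MeV for assignments A and B. Unmarked entries follow from Eq. (4) and use only assumption (i).

| Channel (threshold in MeV) | $J^P$ | $\Omega$ | $\kappa$ | A | B |
|---|---|---|---|---|---|
| $\Sigma_c\Sigma$ (3646.7) | $0^+$ | $-4/3$ | 0.83 | 33.6 | 6.8 (c) |
| | $1^+$ | $4/9$ | 0.70 | 8.9 | 20.2 |
| $\Sigma_c^*\Sigma$ (3711.3) | $1^+$ | $-10/9$ | 0.82 | 30.9 | 7.0 (b) |
| | $2^+$ | $2/3$ | 0.73 | 4.6 | 21.6 |
| $\Sigma_c\Sigma^*$ (3838.1) | $1^+$ | $-10/9$ | 0.93 | 30.9 | 7.0 (b) |
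| | $2^+$ | $2/3$ | 0.84 | 4.6 | 21.6 |
| $\Sigma_c^*\Sigma^*$ (3902.7) | $0^+$ | $-5/3$ | 1.01 | 37.6 | 4.1 (c) |
| | $1^+$ | $-11/9$ | 0.95 | 32.2 | 8.8 (b) |
| | $2^+$ | $-1/3$ | 0.85 | 21.6 | 4.6 |
| | $3^+$ | $1$ | 0.87 | 7.0 (a) | 23.6 |

(a) For an rms separation of at most 2 fm in $P_c(4312)$. Binding persists up to 4.3 fm.
(b) From Eqs. (10) and (11), which also use assumption (ii).
(c) From Eq. (12), for a tensor fraction $\epsilon\le0.29$.

#### 1. Trial function from $P_c(4312)$

Let $u_0$ be the normalized $P_c(4312)$ wave function, and let $t=\langle\mathbf p^2\rangle/2\mu_0$ be its kinetic energy. Then $\langle V_C\rangle=-E_0-t$.

First use $u_0$ as an $S$-wave trial function for $\bar D^*\Sigma_c$ with spin $J'$. The tensor force has zero expectation value, and the trial energy cannot be below $-E_{J'}$. Hence

$$
\Omega_{J'}\langle V_S\rangle\ \ge\ E_0-E_{J'}+\Big(1-\frac{\mu_0}{\mu_1}\Big)t .\tag{3}
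$$

Since $\Omega_{1/2}$ and $\Omega_{3/2}$ have opposite signs, this bounds $\langle V_S\rangle$ from both sides.

In a dibaryon channel the same function has energy $(\mu_0/\mu)t-2(E_0+t)+\Omega\langle V_S\rangle$. Write $\Omega=-n\Omega_{J'}$ with $n>0$. This means $J'=1/2$, $n=3\Omega/2$ when $\Omega>0$, and $J'=3/2$, $n=-3\Omega$ when $\Omega<0$. Equation (3) gives

$$
E_b\ \ge\ 2E_0+n(E_0-E_{J'})+\kappa t,\qquad
\kappa=2-\frac{\mu_0}{\mu}+n\Big(1-\frac{\mu_0}{\mu_1}\Big).\tag{4}
$$

The values of $\kappa$, rounded down in Table I, are all positive. Dropping $\kappa t$ gives the unmarked entries.

For the $3^+$ channel in assignment A, Eq. (4) reads $E_b\ge0.87\,t-1.9$ MeV. The uncertainty relation gives

$$
t\ge\frac{9}{8\mu_0\langle r^2\rangle}=\frac{41.3\ \text{MeV fm}^2}{\langle r^2\rangle},
$$

which proves entry (a). For comparison, the zero-range value of the rms separation is 1.0 fm.

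All ten channels are therefore bound in assignment A. They include $\Sigma_c\Sigma(0^+)$, the one baryon-baryon channel found unbound in Ref. [3].

#### 2. Trial function from the $1/2^-$ state of $\bar D^*\Sigma_c$

In assignment B, Eq. (4) leaves five channels open. For them we use the $1/2^-$ eigenfunction $u\,|^2S\rangle+w\,|^4D\rangle$. In this basis

$$
\Omega=\frac13\begin{pmatrix}-2&0\\0&1\end{pmatrix},\qquad
\Theta=\frac13\begin{pmatrix}0&\sqrt2\\ \sqrt2&-2\end{pmatrix}.
$$

For the components $L=S,D$, let $n_L$ be the squared norm, $t_L$ the kinetic energy including the centrifugal term, and $c_L$ the contribution of $V_C$. Define also

$$
s_S=-\tfrac23\langle u|V_S|u\rangle,\qquad
s_D=\tfrac13\langle w|V_S-2V_T|w\rangle,\qquad
X=\tfrac{\sqrt2}{3}\langle u|V_T|w\rangle .
$$

The two radial equations imply

$$
t_L+c_L+s_L+X=-E_{1/2}\,n_L\qquad(L=S,D).\tag{5}
$$

The pure $S$ wave $u$ cannot lie below the ground state, so $X\le0$.

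For a $1^+$ dibaryon we take $\Psi=u\,|^3S_1\rangle+w\,|d\rangle$. The combination $|d\rangle$ of $D$ waves is chosen so that the unknown functions enter only through $s_S$, $s_D$ and $X$:

$$
\begin{aligned}
&\langle{}^3S_1|\Omega|{}^3S_1\rangle=-\tfrac23g_S,&&\langle{}^3S_1|\Theta|d\rangle=\tfrac{\sqrt2}3h,\\
&\langle d|\Omega|d\rangle=\tfrac13N_Dg_D,&&\langle d|\Theta|d\rangle=-\tfrac23N_Dg_D .
\end{aligned}\tag{6}
$$

Here $N_D=\langle d|d\rangle$, and we put $N_S=1$. Eliminating $s_L$ by Eq. (5) gives

$$
\begin{aligned}
\langle\Psi|H|\Psi\rangle={}&\sum_{L}N_L\Big[\Big(\frac{\mu_1}{\mu}-g_L\Big)t_L+(2-g_L)c_L-g_LE_{1/2}n_L\Big]\\
&+(2h-g_S-N_Dg_D)\,X .
\end{aligned}\tag{7}
$$

The required matrices follow from the standard recoupling formula

$$
\langle L'S'J|\Theta|LSJ\rangle=\sum_K\gamma_{L'S'K}\,\gamma_{LSK}\,\langle S'K|3j_{1z}j_{2z}-\Omega|SK\rangle ,
$$

where $\gamma_{LSK}=\sqrt{(2L+1)/(2J+1)}\,\langle L0,SK|JK\rangle$. The phases of the basis states are immaterial.

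For $\Sigma_c^*\Sigma$ and $\Sigma_c\Sigma^*$, in the basis $({}^3S_1,{}^3D_1,{}^5D_1)$,

$$
\Omega=\tfrac29\,\mathrm{diag}(-5,-5,3),\qquad
\Theta=\frac29\begin{pmatrix}0&\sqrt2&-3\sqrt2\\ \sqrt2&1&3\\-3\sqrt2&3&-3\end{pmatrix}.\tag{8}
$$

For $\Sigma_c^*\Sigma^*$, on the states $({}^3S_1,{}^3D_1,{}^7D_1)$,

$$
\Omega=\tfrac19\,\mathrm{diag}(-11,-11,9),\qquad
\Theta=-\frac49\begin{pmatrix}0&\frac{17\sqrt2}{10}&\frac{3\sqrt7}{5}\\[2pt] \frac{17\sqrt2}{10}&\frac{17}{10}&\frac{3\sqrt{14}}{35}\\[2pt] \frac{3\sqrt7}{5}&\frac{3\sqrt{14}}{35}&\frac{108}{35}\end{pmatrix}.\tag{9}
$$

Substitution shows that Eq. (6) holds with the following choices.

| Channel | $d$ | $N_D$ | $g_S$ | $g_D$ | $h$ |
|---|---|---|---|---|---|
| $\Sigma_c^*\Sigma$, $\Sigma_c\Sigma^*$ | $\frac12({}^3D_1-3\cdot{}^5D_1)$ | $5/2$ | $5/3$ | $22/15$ | $10/3$ |
| $\Sigma_c^*\Sigma^*$ | $-\frac1{10}(3\cdot{}^3D_1+2\sqrt{14}\cdot{}^7D_1)$ | $13/20$ | $11/6$ | $27/13$ | $9/5$ |

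The coefficient of $X$ in Eq. (7) is $4/3$ in the first case and $5/12$ in the second, so that term is nonpositive.

In the first case, $\mu_1/\mu<1.37<g_L<2$ and $c_L\le0$. Every term in Eq. (7) is then nonpositive. Dividing by the norm $\sum_LN_Ln_L$ gives

$$
E_b\ge\tfrac{22}{15}E_{1/2}\qquad\text{for }\Sigma_c^*\Sigma(1^+)\text{ and }\Sigma_c\Sigma^*(1^+).\tag{10}
$$

In the second case, $2-g_D=-1/13$, so a lower bound on $c_D$ is needed. Because $P_c(4312)$ is the $\bar D\Sigma_c$ ground state,

$$
-c_L\le(\mu_1/\mu_0)\,t_L+E_0n_L .
$$

The resulting coefficient of $t_D$ is $\mu_1/\mu-27/13+\mu_1/(13\mu_0)<0$. Hence

$$
E_b\ge\min\Big\{\tfrac{11}{6}E_{1/2},\ \tfrac1{13}(27E_{1/2}-E_0)\Big\}\qquad\text{for }\Sigma_c^*\Sigma^*(1^+).\tag{11}
$$

Equations (10) and (11) hold for a tensor force of any sign and strength.

The two $0^+$ channels in assignment B need one more condition. Let

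$$
\epsilon=\frac{-X}{t_S+E_{1/2}n_S}
$$

be the fraction of the potential energy in the $S$-wave equation that comes from the tensor coupling. Then $c_S+s_S=-(1-\epsilon)(t_S+E_{1/2}n_S)$.

With the trial function $u$, the unnormalized energy is $(\mu_1/\mu)t_S+2c_S+gs_S$. Here $g=2$ for $\Sigma_c\Sigma$ and $g=5/2$ for $\Sigma_c^*\Sigma^*$. The bound on $-c_S$ gives

$$
E_b\ge g(1-\epsilon)E_{1/2}-(g-2)E_0+\Big[g(1-\epsilon)-\frac{\mu_1}{\mu}-(g-2)\frac{\mu_1}{\mu_0}\Big]\frac{t_S}{n_S}.\tag{12}
$$

The square bracket is positive in both channels for $\epsilon\le0.29$, which proves entries (c). Alternatively, Eq. (4) binds both channels for any tensor force if $t\ge47$ MeV.

### B. Isoscalar states with coupled channels

The pentaquarks may owe much of their binding to channel coupling, so we now drop assumption (i). At each threshold we keep that channel and all higher $\bar D^{(*)}\Sigma_c^{(*)}$ or $\Sigma_c^{(*)}\Sigma^{(*)}$ channels, with all partial waves. A molecule means a bound state of this closed-channel Hamiltonian [12]. Shifts caused by open channels are not included.

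Thus $P_c(4312)$ is a bound state of the four coupled $\bar D^{(*)}\Sigma_c^{(*)}$ channels. Likewise, $P_c(4440)$ is a bound state of $\bar D^*\Sigma_c$–$\bar D^*\Sigma_c^*$, with binding energy $E_1=21.8$ MeV. Assumption (ii) then gives Table II, for either spin assignment and any $V_S$ and $V_T$.

**Table II.** Each threshold has an isoscalar positive-parity level with at least the binding shown. Here $p$ is the $\bar D^*\Sigma_c^*$ probability in $P_c(4440)$, and the second row proves binding for $p\le0.43$.

| Threshold | Parent | Lower bound on $E_b$ |
|---|---|---|
| $\Sigma_c\Sigma$ | $P_c(4312)$ | $\frac43E_0=11.7$ MeV |
| $\Sigma_c^*\Sigma$ | $P_c(4440)$ | $(36.3-83.8\,p)$ MeV |
| $\Sigma_c\Sigma^*$ | $P_c(4440)$ | $\frac53E_1=36.3$ MeV |
| $\Sigma_c^*\Sigma^*$ | $P_c(4440)$ | $\frac{25}{18}E_1=30.2$ MeV |

To derive these bounds, write each Hamiltonian as $H=K+\Delta+V$, where $K$ is the kinetic energy and $\Delta$ contains the threshold differences. Suppose that an isometry $U$ maps the pentaquark spin space into the product of the dibaryon spin space and an auxiliary space on which $H_Y$ does not act. Suppose also that, for some $g\le2$,

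$$
U^\dagger\Omega U=g\Omega,\quad U^\dagger\Theta U=g\Theta,\quad U^\dagger K_YU\le gK_P,\quad U^\dagger\Delta_YU\le g\Delta_P .\tag{13}
$$

Equation (2) then gives

$$
U^\dagger H_YU\le gH_P+(2-g)V_C .\tag{14}
$$

The auxiliary space changes only the multiplicities in the spectrum of $H_Y$. A pentaquark with binding energy $E$ therefore implies a dibaryon with $E_b\ge gE$. The orbital waves remain even, so the dibaryon has positive parity.

We build $U$ from the Clebsch–Gordan embedding of spin $l$ into the product of spins $l'$ and $l'-l$. This is the optimal cloning map [10]. By the projection theorem,

$$
U^\dagger\,\mathbf l'\,U=\frac{l(l+1)+l'(l'+1)-(l'-l)(l'-l+1)}{2l(l+1)}\,\mathbf l=\frac{l'+1}{l+1}\,\mathbf l .\tag{15}
$$

It remains to check Eq. (13) at each threshold.

*The $\Sigma_c\Sigma$ threshold.* Map the light spin $1/2$ of $\bar D^{(*)}$ to the diquark spin 1 of the hyperon, and identify the $\bar c$ spin with the $s$ spin $\mathbf s$. Equation (15) gives $g=4/3$. The projector on $\Sigma^*$ is $\frac23(1+\mathbf j_2\cdot\mathbf s)$, and

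$$
U^\dagger\,\tfrac23(1+\mathbf j_2\cdot\mathbf s)\,U=\tfrac23\big(1+\tfrac43\,\mathbf j_2\cdot\mathbf s\big).
$$

The right side is $0$ on $\bar D$ and $8/9$ on $\bar D^*$. The threshold condition holds because

$$
\tfrac89(m_{\Sigma^*}-m_\Sigma)=170.1\text{ MeV}<188.5\text{ MeV}=\tfrac43(m_{D^*}-m_D),
$$

and the $\Sigma_c^*$–$\Sigma_c$ splitting is common to both systems.

The operator $U^\dagger K_YU$ is diagonal in the channels. Its ratios to $K_P$ in $\bar D\Sigma_c$, $\bar D\Sigma_c^*$, $\bar D^*\Sigma_c$ and $\bar D^*\Sigma_c^*$ are $1.321$, $1.324$, $1.262$ and $1.265$, all below $4/3$. Since $U$ commutes with rotations and the auxiliary spin is $1/2$, the resulting level has $J^P=0^+$ or $1^+$.

*The $\Sigma_c\Sigma^*$ threshold.* Map the spin 1 of $\bar D^*$ to the spin $3/2$ of $\Sigma^*$. The projection factors of Sec. II B give $g=\frac23\cdot\frac54\big/\frac12=\frac53$. The kinetic ratios are $1.248$ and $1.251$, and $U^\dagger\Delta_YU=\Delta_P$.

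*The $\Sigma_c^*\Sigma^*$ threshold.* In addition, map the diquark spin 1 of $\Sigma_c^{(*)}$ to the total spin $3/2$ of $\Sigma_c^*$, and move the original charm spin to the auxiliary space. This multiplies $g$ by $\frac23\cdot\frac54$, so $g=25/18$. The kinetic ratios are $1.236$ and $1.251$, and $\Delta_Y=0$.

*The $\Sigma_c^*\Sigma$ threshold.* The operators $\Omega$ and $\Theta$ are symmetric in $\mathbf j_1$ and $\mathbf j_2$. We may therefore map $\bar D^*$ to $\Sigma_c^*$ and transfer the spin state of $\Sigma_c^{(*)}$ unchanged to $\Sigma^{(*)}$. Again $g=5/3$, and the kinetic ratios are $1.364$ and $1.251$. The threshold condition fails on the $\bar D^*\Sigma_c^*$ component by $191.4-\frac53\times64.6<83.8$ MeV. Adding this term to Eq. (14) gives the second row of Table II.

### C. The remaining channels

The $\Lambda_cN$ reduced mass is $\mu_N=665.6$ MeV, and assumption (iii) states that $\mathbf p^2/2\mu_N+6a\ge0$. Every $\Lambda$-type channel has $\mu\le862.4\text{ MeV}<\frac32\mu_N$. Therefore

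$$
\frac{\mathbf p^2}{2\mu}+4a=\frac23\Big(\frac{\mathbf p^2}{2\mu_N}+6a\Big)+\Big(\frac1\mu-\frac2{3\mu_N}\Big)\frac{\mathbf p^2}{2}\ \ge0 .\tag{16}
$$

None of these ten channels binds on its own, whereas all ten do in Ref. [3]. Equation (16) does not exclude binding through channel coupling, for example between $\Lambda_c\Lambda$ and the nearby $\Xi_cN$.

The isovector and isotensor $\Sigma_c^{(*)}\Sigma^{(*)}$ potentials involve combinations of the functions in Eq. (1) that the $I=1/2$ pentaquarks do not probe. We leave these twenty channels undecided.

## IV. MOLECULES OF A CHARMED BARYON AND AN ANTIHYPERON

### A. $\Lambda$-type states

By the $G$-parity rule [13], replacing the hyperon by its antiparticle reverses the $\pi$ and $\omega$ terms. The $\Lambda$-type potential becomes

$$
\bar V=4(a_\sigma-a_\omega)=2V_C-8(a_\omega-b).\tag{17}
$$

In the nonet limit, this is exactly twice the potential that binds $P_c(4312)$. With assumptions (i) and (iv), the trial function $u_0$ gives

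$$
E_b\ \ge\ 2E_0+\Big(2-\frac{\mu_0}{\mu}\Big)t\ >\ 17.6\text{ MeV},\tag{18}
$$

because $\mu\ge749.8$ MeV implies $\mu_0/\mu<1.42$. All ten channels are bound, with the mass limits in Table III. Only the two $\Lambda_c\bar\Sigma^*$ states were found in Ref. [3].

**Table III.** Upper limits on the masses of the $\Lambda$-type baryonia.

| Channel | $\Lambda_c\bar\Lambda$ | $\Lambda_c\bar\Sigma$ | $\Sigma_c\bar\Lambda$ | $\Sigma_c^*\bar\Lambda$ | $\Lambda_c\bar\Sigma^*$ |
|---|---|---|---|---|---|
| $I$ | 0 | 1 | 1 | 1 | 1 |
| $J^P$ | $0^-,1^-$ | $0^-,1^-$ | $0^-,1^-$ | $1^-,2^-$ | $1^-,2^-$ |
| Mass (MeV) | 3384.6 | 3462.1 | 3551.6 | 3616.2 | 3653.5 |

The $\Lambda_c\bar\Lambda$ and $\Lambda_c\bar\Sigma$ thresholds are the lowest baryon-antibaryon thresholds for their isospins. The same trial states are admissible after the higher channels are added. The limits on these four states therefore hold for any coupling to those channels.

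The argument tolerates sizable departures from its assumptions. Suppose only that $\langle a_\sigma\rangle\le0$ and $\langle a_\omega\rangle\ge(1-\delta)\langle b\rangle\ge0$, with $0\le\delta<1$. Put $\xi=(1-\delta)/(1+\delta)$. Then

$$
\langle\bar V-2\xi V_C\rangle=4\big\langle(1-\xi)a_\sigma-(1+\xi)a_\omega+2\xi b\big\rangle\le0 .
$$

Suppose also that channel coupling supplies a fraction $\epsilon_0$ of the potential energy of the $\bar D\Sigma_c$ component of $P_c(4312)$. Taking $u_0$ to be that component, normalized, we have $\langle V_C\rangle=-(1-\epsilon_0)(t+E_0)$. It follows that

$$
E_b\ge2\xi(1-\epsilon_0)E_0\qquad\text{whenever}\quad\xi(1-\epsilon_0)\ge0.71 .\tag{19}
$$

### B. Isoscalar and isovector $\Sigma_c^{(*)}\bar\Sigma^{(*)}$ states

The central potentials are $\bar V-8b$ for $I=0$ and $\bar V-4b$ for $I=1$. By assumption (iv), their expectation values in $u_0$ do not exceed that of $\bar V$.

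For each isospin, the spin-spin term contributes $\Omega$ times a common number. It is thus nonpositive either in all six channels with $\Omega<0$ or in all four with $\Omega>0$. Table I shows that both signs of $\Omega$ occur at every threshold.

Consequently, each of the four thresholds has an isoscalar and an isovector single-channel state obeying Eq. (18). Together with Table III, at least 18 charmed-antistrange channels are bound at the same time. Twelve of them lie at combinations of threshold and isospin for which Ref. [3] reports no state.

### C. Comparison with the earlier survey

The couplings of Ref. [3] are not exactly additive and were not fitted to the pentaquarks, so some differences from our results are expected. Two observations, however, do not rely on additivity.

First, $V(\Lambda_c\bar\Lambda)=V(\Lambda_c\Lambda)-2V_\omega$. If $\omega$ exchange between two baryons is repulsive, a bound $\Lambda_c\Lambda$ implies a bound $\Lambda_c\bar\Lambda$. Reference [3] reports the first without the second.

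Second, the flavor factors of Ref. [3] give

$$
V\big(\Sigma_c^{(*)}\Sigma^{(*)},I=1\big)-V\big(\Sigma_c^{(*)}\bar\Sigma^{(*)},I=2\big)\ \propto\ V_\omega-V_\rho .
$$

Its $\rho$ and $\omega$ couplings to these baryons are equal, so the two kernels should almost coincide. Yet it finds ten states at $\alpha<1$ in the first sector, and only five, at $\alpha\gtrsim2.5$, in the second.

An $\omega$ term of the opposite sign would act in the direction of both discrepancies. We cannot confirm this explanation from the published formulas.

## V. SUMMARY AND DISCUSSION

We have derived cutoff-independent consequences of the molecular picture of the $P_c$ states for the charmed-strange systems. Under the assumptions of Sec. II, the results are as follows.

1. The eight isoscalar $\Sigma_c^{(*)}\Sigma^{(*)}$ channels with $J\ge1$ are bound for both pentaquark spin assignments and any tensor force, provided the rms separation in $P_c(4312)$ is below 4.3 fm. The two $0^+$ channels are bound in assignment A. In assignment B we have proved this only for $\epsilon\le0.29$ or $t\ge47$ MeV.
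2. With closed channels coupled, there are isoscalar levels at or below 3635.0, 3801.8 and 3872.5 MeV, attached to the $\Sigma_c\Sigma$, $\Sigma_c\Sigma^*$ and $\Sigma_c^*\Sigma^*$ thresholds.
3. Among the $\Lambda$-type single channels, none of the ten baryon-baryon channels binds, and all ten baryon-antibaryon channels do. The corresponding counts in Ref. [3] are ten and two. At least eight further charmed-antistrange channels also bind.

These are statements about the class of potentials in Eq. (1). That class omits quark exchange, meson couplings to the strange quark, spin-orbit forces and annihilation. Annihilation in particular may make the baryonia broad.

The numbers use the central pentaquark masses, whose uncertainties are several MeV. The smaller entries of Table I involve differences of binding energies and are sensitive to those uncertainties. Equations (10) and (18), and the three bounds of Table II that do not involve $p$, stay positive as long as the parent pentaquark lies below its threshold.

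The isoscalar dibaryons can be sought in the $\Lambda_c\Lambda$ and $\Xi_cN$ mass spectra. The $\Lambda_c\bar\Sigma$ triplets below 3462 MeV contain doubly charged members, for which $D_s^{(*)+}\pi^+$ is a natural search channel.
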